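\documentclass[12pt]{amsart}
\usepackage[scale=.80]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\hX}{\hat X}
\newcommand{\hr}{\hat\rho}
\newcommand{\hj}{\hat\jmath}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}

\title[Stable-driven equations with critical drift]{On the uniqueness of solutions to stable-driven stochastic equations with critical drift}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Stable process, pathwise uniqueness, Osgood condition, Siegmund duality, sticky boundary, signed Riesz kernel}
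\subjclass[2020]{60H10, 60G52, 60J50, 60H50}

\begin{document}

\begin{abstract}
We study the equation $\dd X_t=b(X_t)\dd t+\dd Z_t$ on the line, where $Z$ is strictly stable with index $\alpha\in(0,1)$. For $\beta$-H\"older drifts, uniqueness is known to hold when $\alpha+\beta>1$, and Tanaka, Tsuchiya and Watanabe showed in 1974 that it can fail when $\alpha+\beta<1$. We settle the critical case $\alpha+\beta=1$: pathwise uniqueness holds for all bounded $(1-\alpha)$-H\"older drifts, whatever their norm, if and only if $Z$ is symmetric. For symmetric noise we obtain the exact counterpart of Osgood's criterion. Uniqueness holds for all bounded drifts with concave modulus of continuity $\omega$ if and only if $\int_{0+}r^{-\alpha}\omega(r)^{-1}\dd r=\infty$. The zeros of the drift are treated as a boundary, and are studied through two duality relationships between the extremal solutions of the equation and those of its time-reversal.
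\end{abstract}
\maketitle

\section{Introduction}

A differential equation with a continuous vector field may have several solutions, and adding a noise often restores uniqueness. How irregular the field may be depends on the strength of the noise at small scales. In this article the noise is a stable process with bounded variation, which over short times moves less than any nonzero constant drift.

Let $\alpha\in(0,1)$ and $c_+,c_-\geq0$ with $c_++c_->0$. Let $(Z_t,t\geq0)$ be the L\'evy process which is the sum of its jumps and has L\'evy measure
\[
\nu(\dd z)=\alpha\big(c_+\one_{\{z>0\}}+c_-\one_{\{z<0\}}\big)|z|^{-1-\alpha}\dd z .
\]
It is symmetric when $c_+=c_-$. Given a bounded continuous function $b$ on $\R$, consider the equation
\begin{equation}\label{sde}
X_t(x)=x+\int_0^tb(X_s(x))\dd s+Z_t .
\end{equation}
Suppose that $b$ is $\beta$-H\"older. Two mechanisms compete near the set $F:=\{b=0\}$:
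\begin{itemize}
\item the drift, which needs a time at least of order $r^{1-\beta}$ to bring the solution from a point of $F$ to distance $r$;
\item the jumps, which do so in a time of order $r^{\alpha}$.
\end{itemize}
The two times are of the same order when $\alpha+\beta=1$.

Without noise, Osgood's criterion states that a modulus of continuity $\omega$ guarantees uniqueness exactly when $\int_{0+}\dd r/\omega(r)=\infty$. Equation \eqref{sde} was studied by Tanaka, Tsuchiya and Watanabe \cite{TTW}. They proved that a symmetric stable noise with index at least $1$ gives pathwise uniqueness for every bounded continuous drift. They also showed that for $\alpha+\beta<1$ the drift $\sgn(x)(|x|^\beta\wedge1)$ produces several solutions from $0$. Pathwise uniqueness in all dimensions for $\beta>1-\alpha/2$ is due to Priola \cite{Priola} for indices at least $1$, and to Chen, Song and Zhang \cite{CSZ} and Chen, Zhang and Zhao \cite{CZZ} for smaller ones. Uniqueness in law in the whole range $\alpha+\beta>1$ was obtained by Kulik \cite{Kulik}, see also \cite{CZZ}. On the line it is equivalent to pathwise uniqueness.

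Less is known when $\alpha+\beta=1$. The $(1-\alpha)$-H\"older seminorm is invariant under the scaling of the equation, so that the drift does not become a small perturbation at small scales. Silvestre \cite{Silvestre} proved H\"older estimates for the associated parabolic equation with no restriction on this seminorm, and Zhao \cite{Zhao} proved uniqueness in law when it is small enough. To our knowledge, the case of a general $(1-\alpha)$-H\"older drift has remained open, even on the line.

We find that the answer depends on the symmetry of the noise. When $c_+=c_-$, pathwise uniqueness holds for all bounded drifts with a given concave modulus of continuity $\omega$ if and only if
\begin{equation}\label{osgood}
\int_0^1\frac{\dd r}{r^{\alpha}\omega(r)}=\infty ,
\end{equation}
see Theorem \ref{thm:osgood} and Corollary \ref{cor:sharp}. This includes $\omega(r)=Kr^{1-\alpha}$ for every $K$, and moduli equivalent to $Kr^{1-\alpha}\log(1/r)$ at $0$. The modulus is only required at the points of $F$, which may be any closed set. When $c_+\neq c_-$, however small the difference, we construct a $(1-\alpha)$-H\"older drift for which uniqueness in law fails from a whole interval of initial values, see Theorem \ref{thm:asym}. Table \ref{tab:results} gives the resulting classification.

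\begin{table}[htpb]
\begin{tabular}{|c|c|c|}
\hline
 & $c_+=c_-$ & $c_+\neq c_-$\\ \hline
$\alpha+\beta>1$ (known) & yes & yes\\ \hline
$\alpha+\beta=1$ (this article) & yes & no\\ \hline
$\alpha+\beta<1$ (known) & no & no\\ \hline
\end{tabular}
\vspace*{2mm}
\caption{Does uniqueness hold for every bounded $\beta$-H\"older drift?}
\label{tab:results}
\end{table}

Our method comes from the work of Foucart and Zhou \cite{FZ} on $\Lambda$-Wright-Fisher processes whose selection term is not Lipschitz at the boundary. They extend the process beyond the boundary by letting an additional drift vanish. They then prove two dualities, each pairing one boundary condition for the process with the opposite one for its dual, and read the behavior of each process from that of the other. For instance, a sticky boundary on one side corresponds to a boundary that is irregular for itself on the other. We apply this scheme with the set $F$ as boundary. The dual equation is
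\begin{equation}\label{dualsde}
\hX_t(y)=y-\int_0^tb(\hX_s(y))\dd s+\hat Z_t ,
\end{equation}
where $\hat Z$ has the law of $-Z$, and moment duality is replaced by the duality of Siegmund \cite{Siegmund}, see also Cox and R\"osler \cite{CR}. Call $x$ a \emph{branching point} if uniqueness fails from $x$, and say that a point is \emph{sticky} if a solution started from a typical point can spend a positive amount of time there. Precise definitions are given below. The correspondences of Table \ref{tab:dual} are established in Theorem \ref{thm:dual}.

\begin{table}[htpb]
\begin{tabular}{|c|c|}
\hline
Equation \eqref{sde} & Equation \eqref{dualsde}\\ \hline
largest solution & smallest solution\\ \hline
smallest solution & largest solution\\ \hline
uniqueness from almost every point & uniqueness from almost every point\\ \hline
$x$ is a branching point & $x$ is sticky\\ \hline
\end{tabular}
\vspace*{2mm}
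\caption{The equation and its dual. The last line assumes the third.}
\label{tab:dual}
\end{table}

The main difficulty is that $F$ is not a single point, and that uniqueness could be lost along $F$ without any point being sticky. We deal with this through an inequality between the occupation densities $\rho$ and $\hr$ of the two dual processes. In its simplest form it reads $b^2\rho\hr\leq3$, for symmetric noise and every bounded Lipschitz drift, see Lemma \ref{lem:key}. It rests on the positivity of the symmetrized signed Riesz kernel, which was found by Prat \cite{Prat} following Melnikov's identity for the Cauchy kernel \cite{Melnikov}; see also Mateu, Prat and Verdera \cite{MPV}. We are not aware of an earlier use of this positivity for stochastic equations.

The article is organized as follows. Section \ref{sec:back} collects facts on extremal solutions, occupation measures and signed Riesz kernels. In Section \ref{sec:theory} we establish the dualities and show that a failure of uniqueness from a set of positive measure produces a certain measure on $F$. In Section \ref{sec:explicit} we prove the test \eqref{osgood}, classify isolated zeros, and treat asymmetric noise.

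\medskip
\textbf{Notation.} We set $\kappa:=1-\alpha$ and $B(x,r):=[x-r,x+r]$. The space of continuous functions with compact support is $C_c(\R)$. An absolutely continuous measure and its density are denoted by the same letter. Throughout, $T$ is an exponential time with mean $1$ and $\xi$ is a standard Gaussian variable, independent of each other and of the noises. The distribution function $H$ of $\xi$ is strictly increasing and satisfies $|H(x)-H(y)|\leq1\wedge|x-y|\leq|x-y|^\alpha$. The letter $C$ stands for a constant that may change from line to line. In the symmetric case we always take $c_+=c_-=1$. This amounts to a linear time change, which multiplies $b$ by a constant and affects none of our conditions.

\section{Background on stable-driven equations and signed Riesz kernels}\label{sec:back}

\subsection{Stable-driven equations}
\subsubsection{Extremal solutions}
For a fixed path of $Z$, \eqref{sde} is an ordinary differential equation for $X-Z$. If $b$ is bounded and Lipschitz with constant $K$, it has a unique solution $X^b(x)$, and Gronwall's lemma gives
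\begin{equation}\label{flow}
e^{-Kt}(y-x)\leq X^b_t(y)-X^b_t(x)\leq e^{Kt}(y-x)\quad\text{for }x\leq y .
\end{equation}
A \emph{subsolution} from $x$ on $[0,t]$ is a function $Y$ such that $Y_0\leq x$, $Y-Z$ is absolutely continuous and $(Y-Z)'\leq b(Y)$ almost everywhere. Supersolutions are defined by reversing the inequalities. The next lemma is classical.

\begin{lemma}\label{lem:extremal}
Let $b$ be bounded and continuous. For every $x$ and every path of $Z$, \eqref{sde} has a solution $X^+(x)$ lying above all subsolutions from $x$, and a solution $X^-(x)$ lying below all supersolutions from $x$. Let $(b_n)$ be uniformly bounded Lipschitz functions converging locally uniformly to $b$. If $b_n\geq b$ for all $n$, then $X^{b_n}(x)\geq X^+(x)$ and $X^{b_n}(x)\to X^+(x)$. If $b_n\leq b$ for all $n$, then $X^{b_n}(x)\leq X^-(x)$ and $X^{b_n}(x)\to X^-(x)$.
\end{lemma}

\begin{proof}
Sequences with $b_n\geq b$ exist, for instance $b_n(x)=\sup_y(b(y)-n|x-y|)$. If $Y$ is a subsolution, then $(Y-X^{b_n})'\leq b_n(Y)-b_n(X^{b_n})$, and Gronwall's lemma applied to $(Y-X^{b_n})_+$ gives $Y\leq X^{b_n}$. The functions $X^{b_n}-Z$ are uniformly Lipschitz in time. Each of their limit points yields a solution that lies above all subsolutions, and there is only one such solution. The case of $X^-$ is symmetric.
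\end{proof}

As limits of the $X^{b_n}$, the processes $X^\pm(x)$ are adapted to $Z$ and jointly measurable in $x$ and $Z$. We call $x$ a \emph{branching point} if $\PP(X^+(x)\neq X^-(x))>0$. In that case $X^+(x)$ and $X^-(x)$ are strong solutions with different laws, since they are ordered. Otherwise \eqref{sde} has exactly one solution from $x$ for almost every path of $Z$. Uniqueness in law, pathwise uniqueness and path-by-path uniqueness from $x$ are therefore equivalent, and we simply speak of uniqueness.

\begin{remark}\label{rem:loc}
Let $\pi_I$ be the projection of $\R$ on a compact interval $I$, and let $I_N\uparrow\R$. If $x$ is a branching point for $b$, then it is one for some $b\circ\pi_{I_N}$. Indeed, on a bounded time interval both paths $X^\pm(x)$ stay in some $I_N$, and hence lie between the extremal solutions for $b\circ\pi_{I_N}$.
\end{remark}

\subsubsection{Occupation measures}
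Set $k(z):=(c_+\one_{\{z>0\}}-c_-\one_{\{z<0\}})|z|^{-\alpha}$ and, for a finite signed measure $\mu$,
\[
D\mu(x):=\int k(x-y)\mu(\dd y),\qquad D^*\mu(x):=\int k(y-x)\mu(\dd y).
\]
These functions are locally integrable because $\alpha<1$. If $\mu$ has a bounded density, then $|k|*|\mu|$ is bounded. Let $\varphi\in C_c(\R)$ and $\Phi(x):=\int_{-\infty}^x\varphi(y)\dd y$. By Fubini's theorem, $\int(\Phi(x+z)-\Phi(x))\nu(\dd z)=D^*\varphi(x)$. An adapted solution $X$ of \eqref{sde} has bounded variation, so the chain rule and the compensation formula show that
\begin{equation}\label{mart}
\Phi(X_t)-\int_0^t\big(b\varphi+D^*\varphi\big)(X_s)\dd s\quad\text{is a martingale.}
\end{equation}
We call the law of $X_T(\xi)$ the \emph{occupation measure} of the solution.

\begin{lemma}\label{lem:flux}
Assume that $Z$ is symmetric. Let $\rho$ and $\hr$ be the occupation measures of an extremal solution of \eqref{sde} and of \eqref{dualsde}, respectively. Let $R$ and $\hat R$ be their distribution functions, and set $j:=H-R$ and $\hj:=H-\hat R$. Then, as measures,
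\begin{equation}\label{flux}
b\rho=(j-D\rho)\dd x,\qquad b\hr=(D\hr-\hj)\dd x .
\end{equation}
If $b$ is Lipschitz, then $\rho$ and $\hr$ have bounded densities.
\end{lemma}

\begin{proof}
By \eqref{mart}, $\EE[\Phi(X_T)]-\EE[\Phi(\xi)]=\int(b\varphi+D^*\varphi)\dd\rho$. The left-hand side is $\int\varphi j\,\dd x$, and $\int D^*\varphi\,\dd\rho=\int\varphi D\rho\,\dd x$. This is the first identity. The second is the same one for $-b$.

Let $b$ have Lipschitz constant $K$. It is enough to bound the density of $X_t(\xi)$ uniformly in $t$. For $t\leq1$ it is at most $e^K$, by \eqref{flow} applied conditionally on $Z$. For $t>1$, consider the jump of $Z$ on $(t-1,t]$ with the largest modulus, and let $J$ be the second largest modulus. Given $\xi$, the time of this jump and all the other jumps, its size has law $\nu(\,\cdot\mid|z|>J)$, whose density is at most $1/J$. By \eqref{flow} applied after the jump, $X_t$ is an increasing function of this size with slope at least $e^{-K}$. Its density is thus at most $e^K\EE[1/J]$. This is finite, since $2J^{-\alpha}$ is the sum of two independent standard exponential variables.
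\end{proof}

\subsection{Signed Riesz kernels}
In the symmetric case $k(z)=\sgn(z)|z|^{-\alpha}$ and $D^*=-D$. The next lemma is the one-dimensional case of an inequality of Prat \cite{Prat}.

\begin{lemma}\label{lem:prat}
Assume that $Z$ is symmetric and set $c_\alpha:=4^{-\alpha}(2-2^\alpha)>0$. For distinct $x,y,z$,
\[
p(x,y,z):=k(x-y)k(x-z)+k(y-x)k(y-z)+k(z-x)k(z-y)\geq\frac{c_\alpha}{(|x-y|\vee|x-z|)^{2\alpha}} .
\]
\end{lemma}

\begin{proof}
Let $s\leq t$ be the two gaps between consecutive points. By concavity, $(s+t)^\alpha-t^\alpha\leq(2s)^\alpha-s^\alpha$. Hence
\[
p(x,y,z)=\frac{s^\alpha+t^\alpha-(s+t)^\alpha}{s^\alpha t^\alpha(s+t)^\alpha}\geq\frac{2-2^\alpha}{(s+t)^{2\alpha}},
\]
and $s+t\leq2(|x-y|\vee|x-z|)$.
\end{proof}

\begin{lemma}\label{lem:atom}
For any finite measure $\mu$, any $x\in\R$ and any $\psi\in C_c(\R)$,
\[
\lim_{r\to0}r^{-\kappa}\int\psi\Big(\frac{y-x}{r}\Big)D\mu(y)\dd y=\mu(\{x\})\int\psi(y)k(y)\dd y .
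\]
\end{lemma}

\begin{proof}
The quantity under the limit equals $\int(D^*\psi)((z-x)/r)\mu(\dd z)$. The function $D^*\psi$ is bounded and tends to $0$ at infinity, so dominated convergence applies.
\end{proof}

\section{Theoretical study of the branching points}\label{sec:theory}

\subsection{Duality I: branching points and sticky points}
Let $\hX^\pm$ be the extremal solutions of \eqref{dualsde} and $\hr^\pm$ their occupation measures. We say that $x$ is \emph{sticky} for \eqref{dualsde} if it is an atom of $\hr^+$ or of $\hr^-$. Symmetry is not needed in the first theorem.

\begin{theorem}\label{thm:dual}
Let $b$ be bounded and continuous. For all $x,y\in\R$ and $t\geq0$,
\begin{equation}\label{duality}
\PP(X^+_t(x)\geq y)=\PP(\hX^-_t(y)\leq x),\qquad\PP(X^-_t(x)\leq y)=\PP(\hX^+_t(y)\geq x).
\end{equation}
Moreover,
\begin{itemize}
\item[i)] uniqueness holds from Lebesgue-almost every point for \eqref{sde} if and only if it does for \eqref{dualsde};
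\item[ii)] in that case, $x$ is a branching point of \eqref{sde} if and only if it is sticky for \eqref{dualsde}.
\end{itemize}
\end{theorem}

\begin{proof}
Fix $t$. Almost surely $Z$ does not jump at $t$, and we may take $\hat Z_s=Z_{(t-s)-}-Z_t$ on $[0,t]$, with $Z_{0-}=0$. For a Lipschitz drift, $s\mapsto X_{(t-s)-}(x)$ then solves \eqref{dualsde} from $X_t(x)$, so that $\hX_t(\cdot)$ is the inverse of the increasing homeomorphism $X_t(\cdot)$. Let $b_n\geq b$ be as in Lemma \ref{lem:extremal} and let $\hX^{b_n}$ solve \eqref{dualsde} with $b_n$ in place of $b$. We get $\{X^{b_n}_t(x)\geq y\}=\{\hX^{b_n}_t(y)\leq x\}$. Since $X^+=\inf_nX^{b_n}$ and $\hX^-=\sup_n\hX^{b_n}$, intersecting over $n$ gives the first identity. The second is obtained with $b_n\leq b$.

Taking $t=T$ and $y=\xi$ in \eqref{duality} gives
\[
\EE\big[H(X^+_T(x))-H(X^-_T(x))\big]=\PP\big(\hX^-_T(\xi)\leq x\leq\hX^+_T(\xi)\big).
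\]
The paths are right-continuous, so the left-hand side is positive exactly when $x$ is a branching point. The right-hand side vanishes for almost every $x$ exactly when $\hX^-_T(\xi)=\hX^+_T(\xi)$ almost surely, which proves i). It is then equal to $\hr^\pm(\{x\})$ for every $x$, which proves ii).
\end{proof}

A process can only be sticky at a point if its drift brings back what the jumps take away. The next lemma makes this quantitative.

\begin{lemma}\label{lem:sticky}
Assume that $Z$ is symmetric and that $\hr\in\{\hr^+,\hr^-\}$ has an atom at $x$. Then $b(x)=0$ and there is $c>0$ such that, for all small $r$,
\[
\int_{(x,x+r]}(b\vee0)\,\dd\hr\geq cr^\kappa\quad\text{and}\quad\int_{[x-r,x)}((-b)\vee0)\,\dd\hr\geq cr^\kappa .
\]
\end{lemma}

\begin{proof}
By \eqref{flux} the measure $b\hr$ has no atom, so $b(x)=0$. Integrate the second identity in \eqref{flux} against $\psi((\cdot-x)/r)$, where $\psi\in C_c(\R)$ is nonzero, takes values in $[0,1]$ and is supported in $[0,1]$, respectively in $[-1,0]$. The term with $\hj$ is $O(r)$. The other one is given by Lemma \ref{lem:atom}, where $\int\psi k$ is positive, respectively negative.
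\end{proof}

\subsection{Duality II: an inequality between the occupation measures}
In order to apply Theorem \ref{thm:dual}-ii), we need uniqueness from almost every point. In this subsection $Z$ is symmetric and the constants $C$ depend only on $\alpha$. For a probability measure $\mu$, set
\[
\Theta_\mu(x,r):=r^{-\alpha}\int\Big(1+\frac{|y-x|}{r}\Big)^{-1-\alpha}\mu(\dd y),\qquad G_\mu(x,r):=\frac1r\int_{B(x,r)}|b|\,\dd\mu ,
\]
and note that
\begin{equation}\label{ball}
\mu(B(x,r))\leq4r^\alpha\Theta_\mu(x,r).
\end{equation}

\begin{theorem}\label{thm:defect}
Assume that $Z$ is symmetric, that $b$ is continuous and that $b=b\circ\pi_I$ for a compact interval $I$. If the branching points form a set of positive Lebesgue measure, then there are probability measures $\rho,\hr$ and a nonzero finite positive measure $\eta$ with compact support such that
\begin{itemize}
\item[i)] $\eta$ is carried by $F$ and has no atom;
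\item[ii)] the function $E(r):=\int\Theta_\rho(x,r)\Theta_{\hr}(x,r)\eta(\dd x)$ satisfies $\int_0^\infty E(r)\frac{\dd r}{r}<\infty$;
\item[iii)] for all $x\in\R$ and $r\in(0,1]$, with all functions evaluated at $(x,r)$,
\[
\eta(B(x,r/2))\leq Cr^\alpha\big[\Theta_\rho\Theta_{\hr}+(G_\rho+r)\Theta_{\hr}+(G_{\hr}+r)\Theta_\rho\big].
\]
\end{itemize}
\end{theorem}

The proof has three steps.
\begin{itemize}
\item[-] Step 1: We pair the solution for a Lipschitz drift $b_1$ with the dual solution for a larger one $b_2$. The effect of the change of drift is the mass of a measure $\eta$, which satisfies an inequality free of the Lipschitz constants. This is Lemma \ref{lem:key}.
\item[-] Step 2: We bound the mass given by $\eta$ to an interval. This is Lemma \ref{lem:local}.
\item[-] Step 3: We let $b_1$ and $b_2$ tend to $b$.
\end{itemize}

\medskip
\textbf{Step 1.} For a bounded Lipschitz drift $a$, set $V(a):=\EE[H(X^a_T(\xi))]\in[0,1]$. Let $b_1\leq b_2$ be bounded and Lipschitz. Let $\rho$ be the occupation density for \eqref{sde} with $b=b_1$, and $\hr$ the one for \eqref{dualsde} with $b=b_2$. They are bounded, and Lemma \ref{lem:flux} gives, almost everywhere,
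\begin{equation}\label{flux2}
b_1\rho=j-D\rho,\qquad b_2\hr=D\hr-\hj .
\end{equation}
The function $\eta:=(b_2-b_1)\rho\hr$ is nonnegative, bounded and integrable, and
\begin{equation}\label{eta}
\eta=\hr\,(D\rho-j)+\rho\,(D\hr-\hj).
\end{equation}

\begin{lemma}\label{lem:key}
One has $\int\eta\,\dd x=V(b_2)-V(b_1)$. Moreover, almost everywhere,
\begin{equation}\label{key}
b_1b_2\,\rho\hr+c_\alpha W+D\eta\leq3,\qquad\text{where }W(x):=\iint\frac{\rho(\dd y)\hr(\dd z)}{(|x-y|\vee|x-z|)^{2\alpha}} .
\end{equation}
\end{lemma}

\begin{proof}
All the integrals below converge absolutely, because $|k|*\rho$ and $|k|*\hr$ are bounded. Since $k$ is odd, $\int(\hr D\rho+\rho D\hr)\dd x=0$. Using $\int(R\hr+\hat R\rho)\dd x=1$, we get from \eqref{eta}
\[
\int\eta\,\dd x=1-\int H\hr\,\dd x-\int H\rho\,\dd x=\int\hat R\,\dd H-V(b_1).
\]
By \eqref{duality}, $\hat R(x)=\EE[H(X^{b_2}_T(x))]$, so that $\int\hat R\,\dd H=V(b_2)$.

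Set $P(x):=\iint p(x,y,z)\rho(\dd y)\hr(\dd z)$. Lemma \ref{lem:prat} gives $P\geq c_\alpha W$. Integrating the three terms of $p$ separately and using \eqref{eta},
\[
P=D\rho\,D\hr-D(\rho D\hr)-D(\hr D\rho)=D\rho\,D\hr-D\eta-D(j\hr)-D(\hj\rho).
\]
On the other hand, multiplying the two identities in \eqref{flux2} gives
\[
b_1b_2\,\rho\hr=-D\rho\,D\hr+jD\hr+\hj D\rho-j\hj .
\]
Adding these equalities, we obtain
\[
b_1b_2\,\rho\hr+P+D\eta=\big[jD\hr-D(j\hr)\big]+\big[\hj D\rho-D(\hj\rho)\big]-j\hj .
\]
Since $R$ is nondecreasing, $k(x-z)(R(x)-R(z))\geq0$. The first bracket at $x$ is therefore
\[
\int k(x-z)\big(j(x)-j(z)\big)\hr(\dd z)\leq\int k(x-z)\big(H(x)-H(z)\big)\hr(\dd z)\leq1 .
\]
The second bracket is at most $1$ for the same reason, and $|j\hj|\leq1$.
\end{proof}

\textbf{Step 2.} We keep the notation of Step 1. Fix $x\in\R$ and $r\in(0,1]$. Set $B:=B(x,r)$ and $\varphi(y):=(1-|y-x|/r)_+$.

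\begin{lemma}\label{lem:local}
With $\Theta_\rho$ and $\Theta_{\hr}$ evaluated at $(x,r)$,
\[
\int\varphi\,\dd\eta\leq Cr^\alpha\Big[\Theta_\rho\Theta_{\hr}+\Big(r+\frac1r\int_B|b_1|\dd\rho\Big)\Theta_{\hr}+\Big(r+\frac1r\int_B|b_2|\dd\hr\Big)\Theta_\rho\Big].
\]
\end{lemma}

\begin{proof}
Write $\langle f\rangle:=r^{-1}\int\varphi f\,\dd y$, which is an average of $f$ over $B$. By \eqref{eta} and \eqref{flux2}, $\int\varphi\,\dd\eta=I_1+I_2+I_3$ with
\begin{align*}
I_1&:=\int\varphi\,(D\rho-\langle D\rho\rangle)\dd\hr+\int\varphi\,(D\hr-\langle D\hr\rangle)\dd\rho,\\
I_2&:=-\int\varphi\,(j-\langle j\rangle)\dd\hr-\int\varphi\,(\hj-\langle\hj\rangle)\dd\rho,\\
I_3&:=-\langle b_1\rho\rangle\int\varphi\,\dd\hr+\langle b_2\hr\rangle\int\varphi\,\dd\rho .
\end{align*}
The term $I_3$ satisfies the desired bound by \eqref{ball}. The oscillation of $j$ on $B$ is at most $2r+\rho(B)$, and similarly for $\hj$. Hence $|I_2|\leq2r(\rho(B)+\hr(B))+2\rho(B)\hr(B)$, which also satisfies the bound since $r\leq1$. Finally, $I_1=\iint Q(y,z)\rho(\dd y)\hr(\dd z)$, where
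\[
Q(y,z):=k(z-y)\big(\varphi(z)-\varphi(y)\big)-\varphi(z)\langle k(\cdot-y)\rangle-\varphi(y)\langle k(\cdot-z)\rangle .
\]
It remains to check that
\[
|Q(y,z)|\leq Cr^{-\alpha}\Big(1+\frac{|y-x|}{r}\Big)^{-1-\alpha}\Big(1+\frac{|z-x|}{r}\Big)^{-1-\alpha}.
\]
By scaling we may take $x=0$ and $r=1$. The function $Q$ is symmetric. It is bounded, because $|\varphi(z)-\varphi(y)|\leq|z-y|^\alpha$, and it vanishes when $|y|\wedge|z|\geq1$. When $|z|\leq1$ and $|y|\geq2$, it equals $\varphi(z)\langle k(z-y)-k(\cdot-y)\rangle$, which is $O(|y|^{-1-\alpha})$ by the mean value theorem.
\end{proof}

\textbf{Step 3.} Inequality \eqref{key} is useful when $b_1b_2\geq0$. This fails near $F$ for an upper and a lower approximation of $b$, so we insert a third drift between them.

\begin{proof}[Proof of Theorem \ref{thm:defect}]
By assumption, $\Delta:=\EE[H(X^+_T(\xi))-H(X^-_T(\xi))]>0$. Let $a_n$ be Lipschitz, equal to $b$ outside $I$, with $|a_n-b|\leq1/n$. Let $\chi:\R\to[0,1]$ be Lipschitz with compact support and equal to $1$ on $I$. Set
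\[
a_n^\pm:=a_n\pm\chi/n,\qquad a_n^0:=a_n^-\vee(0\wedge a_n^+).
\]
Both $b$ and $a_n^0$ lie between $a_n^-$ and $a_n^+$, and $a_n^0a_n^\pm\geq0$. By Lemma \ref{lem:extremal}, $V(a_n^+)-V(a_n^-)\geq\Delta$. We can thus choose $(b_{1,n},b_{2,n})$ among the pairs $(a_n^-,a_n^0)$ and $(a_n^0,a_n^+)$ so that $V(b_{2,n})-V(b_{1,n})\geq\Delta/2$. Let $\rho_n,\hr_n,\eta_n,W_n$ be the objects of Step 1 for this pair. The first two terms in \eqref{key} are nonnegative.

The measures $\eta_n$ are carried by the support of $\chi$ and have mass in $[\Delta/2,1]$. The sequences $(\rho_n)$ and $(\hr_n)$ are tight, since the drifts are uniformly bounded. Along a subsequence, the three measures converge weakly to limits $\eta$, $\rho$ and $\hr$, and $\eta\neq0$.

i) Let $J$ be a compact interval disjoint from $F$. There is $\delta>0$ such that $b_{1,n}b_{2,n}\geq\delta$ on $J$ for large $n$. By \eqref{key},
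\[
\eta_n(J)\leq\frac2n\int_J\rho_n\hr_n\dd x\leq\frac{2}{n\delta}\int_J(3-D\eta_n)\dd x\leq\frac{2}{n\delta}\big(3|J|+C|J|^\kappa\big)\longrightarrow0 .
\]
Hence $\eta$ is carried by $F$. For nonnegative $\psi\in C_c(\R)$, \eqref{key} gives $\int D^*\psi\,\dd\eta_n\leq3\int\psi\,\dd x$. As $D^*\psi$ is bounded and continuous, this passes to the limit, and $D\eta\leq3$ almost everywhere. Lemma \ref{lem:atom}, with a nonzero $\psi\geq0$ supported in $[0,1]$, then shows that $\eta$ has no atom.

ii) Since $k$ is odd and $\eta_n$ is bounded, $\int\eta_nD\eta_n\dd x=0$. Integrating \eqref{key} against $\eta_n$ gives $\int W_n\dd\eta_n\leq3/c_\alpha$. The function $(x,y,z)\mapsto(|x-y|\vee|x-z|)^{-2\alpha}$ is nonnegative and lower semicontinuous. Therefore $\int W\dd\eta\leq3/c_\alpha$, where $W$ is built from the limits $\rho$ and $\hr$. It remains to note that, since $\alpha<1$,
\[
\int_0^\infty\Theta_\rho(x,r)\Theta_{\hr}(x,r)\frac{\dd r}{r}\leq\iint\!\int_0^\infty\Big(1+\frac{|x-y|\vee|x-z|}{r}\Big)^{-1-\alpha}\frac{\dd r}{r^{1+2\alpha}}\,\rho(\dd y)\hr(\dd z)=CW(x).
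\]

iii) Let $n\to\infty$ in Lemma \ref{lem:local}. The left-hand side tends to $\int\varphi\,\dd\eta\geq\frac12\eta(B(x,r/2))$, and the functions $\Theta$ converge. Since $B$ is closed and $b_{1,n}\to b$ uniformly, $\limsup_n\int_B|b_{1,n}|\dd\rho_n\leq\int_B|b|\dd\rho$. The same holds for $b_{2,n}$ and $\hr_n$.
\end{proof}

\section{Sufficient conditions and explicit cases}\label{sec:explicit}

\subsection{An Osgood condition for symmetric noise}
Consider the following condition on the drift.

\medskip
\noindent$\mathbf{O}$: there is a nondecreasing function $\omega:(0,\infty)\to(0,\infty)$ satisfying \eqref{osgood} such that
\[
|b(y)|\leq\omega(|y-x|)\quad\text{for all }x\in F\text{ and }y\neq x .
\]

\begin{theorem}\label{thm:osgood}
Assume that $Z$ is symmetric. If $b$ is bounded, continuous and satisfies condition $\mathbf O$, then for every $x\in\R$ equation \eqref{sde} has almost surely exactly one solution. In particular, strong existence, pathwise uniqueness and uniqueness in law hold.
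\end{theorem}

\begin{example}
Condition $\mathbf O$ holds for every bounded $(1-\alpha)$-H\"older drift. More generally, it holds for every bounded continuous drift such that $|b(y)|\leq Kd^{1-\alpha}\log(1/d)$ whenever $d=\dist(y,F)$ is small.
\end{example}

The integral \eqref{osgood} enters through the following elementary lemma.

\begin{lemma}\label{lem:hardy}
Let $\omega:(0,\infty)\to(0,\infty)$ be nondecreasing, $m$ a measure on $(0,\infty)$, and $\Gamma\subset(0,\infty)$ a Borel set. If $m((0,r])\geq cr^\kappa$ for all $r\in\Gamma$, then
\[
c\kappa\int_\Gamma\frac{\dd r}{r^\alpha\omega(r)}\leq\int\frac{\dd m}{\omega}.
\]
\end{lemma}

\begin{proof}
Set $m'(\dd s):=c\kappa s^{-\alpha}\one_\Gamma(s)\dd s$. For $r>0$ and $s\in\Gamma\cap(0,r]$, we have $m'((0,s])\leq cs^\kappa\leq m((0,r])$. Taking the supremum over $s$ gives $m'((0,r])\leq m((0,r])$. Each level set $\{1/\omega>u\}$ is empty or an interval starting at $0$, and integrating over $u$ gives $\int\dd m'/\omega\leq\int\dd m/\omega$.
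\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:osgood}]
We first check that no point is sticky for \eqref{dualsde}. Suppose that $\hr\in\{\hr^+,\hr^-\}$ has an atom at $x$, and let $m$ be the image of $|b|\hr$ under $y\mapsto|y-x|$. By Lemma \ref{lem:sticky}, $x\in F$ and $m((0,r])\geq cr^\kappa$ for all small $r$. By condition $\mathbf O$, $\int\dd m/\omega\leq1$. Lemma \ref{lem:hardy} then contradicts \eqref{osgood}.

By Theorem \ref{thm:dual}-ii), it remains to prove uniqueness from almost every point. The drifts $b\circ\pi_I$ satisfy $\mathbf O$ with the same $\omega$, so by Remark \ref{rem:loc} we may assume that $b=b\circ\pi_I$. Suppose that the branching points have positive measure, and let $\rho,\hr,\eta$ and $E$ be given by Theorem \ref{thm:defect}. We shall show that $\eta=0$.

\smallskip
\emph{Choice of scales.} Let $m$ now be the image of $|b|(\rho+\hr)$ under $y\mapsto\dist(y,F)$. It has no mass at $0$, and $\int\dd m/\omega\leq2$. Set
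\[
S(r):=r^{-\kappa}m((0,r]),\qquad L(r):=r^{-\kappa}\omega(r).
\]
We claim that $\liminf_{r\to0}\big(S(r)+L(r)E(r)\big)=0$. Otherwise $S+LE\geq2c>0$ on some interval $(0,r_0]$. The function $r^{-\alpha}/\omega(r)$ is integrable on $\Gamma:=\{r\leq r_0:S(r)\geq c\}$ by Lemma \ref{lem:hardy}. On $(0,r_0]\setminus\Gamma$ it equals $1/(rL(r))\leq E(r)/(cr)$, which is integrable by Theorem \ref{thm:defect}-ii). This contradicts \eqref{osgood} and proves the claim.

Since $r^{2\alpha}E(r)$ is nondecreasing, we also have $E(r)\leq C\int_r^{2r}E(s)\dd s/s\to0$ as $r\to0$. There is therefore a sequence of scales $r\to0$ along which
\begin{equation}\label{scales}
S(r)\leq1\quad\text{and}\quad(1+L(r))E(r)\longrightarrow0 .
\end{equation}

\emph{Covering argument.} Fix $\varepsilon>0$ and let $r\leq1$ be one of these scales. Set
\[
F_r:=\big\{x\in\operatorname{supp}\eta:\ (1+L(r))\,\Theta_\rho(x,r)\Theta_{\hr}(x,r)\leq\varepsilon^2\big\}\subset F .
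\]
By Markov's inequality, $\eta(\R\setminus F_r)\leq\varepsilon^{-2}(1+L(r))E(r)$.

Let $x\in F_r$. Condition $\mathbf O$ and \eqref{ball} give $G_\rho\leq4L(r)\Theta_\rho$ and $G_{\hr}\leq4L(r)\Theta_{\hr}$ at $(x,r)$. Each of the products $\Theta_\rho\Theta_{\hr}$, $G_\rho\Theta_{\hr}$ and $G_{\hr}\Theta_\rho$ is thus at most $4\varepsilon^2$. If $u,v\geq0$ and $uv\leq4\varepsilon^2$, then $uv\leq2\varepsilon\sqrt{uv}\leq\varepsilon(u+v)$. Theorem \ref{thm:defect}-iii) therefore yields
\[
\eta(B(x,r/2))\leq C(\varepsilon+r)\,r^\alpha\big(\Theta_\rho+\Theta_{\hr}+G_\rho+G_{\hr}\big)(x,r).
\]
Let $(x_l)$ be a maximal family of points of $F_r$ with mutual distances at least $r/2$. The intervals $B(x_l,r/2)$ cover $F_r$. For every $y$, the sum $\sum_l(1+|y-x_l|/r)^{-1-\alpha}$ is at most $C$, and $y$ belongs to at most five of the intervals $B(x_l,r)$. Hence
\[
\sum_lr^\alpha(\Theta_\rho+\Theta_{\hr})(x_l,r)\leq C,\qquad\sum_lr^\alpha(G_\rho+G_{\hr})(x_l,r)\leq5S(r)\leq5 .
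\]
We conclude that
\[
\eta(\R)\leq C(\varepsilon+r)+\varepsilon^{-2}(1+L(r))E(r).
\]
Letting $r\to0$ along the sequence \eqref{scales}, and then $\varepsilon\to0$, gives $\eta=0$, a contradiction.
\end{proof}

Condition $\mathbf O$ is preserved when $b$ is multiplied by a bounded positive continuous function. This allows for a multiplicative noise.

\begin{corollary}
Let $Z$ and $b$ be as in Theorem \ref{thm:osgood}, and let $\sigma$ be continuous with $0<\inf\sigma\leq\sup\sigma<\infty$. Then uniqueness in law holds for $\dd X_t=b(X_t)\dd t+\sigma(X_{t-})\dd Z_t$ from every initial value.
\end{corollary}

\begin{proof}
Let $X$ be a weak solution and let $\gamma$ be the inverse of $t\mapsto\int_0^t\sigma(X_s)^\alpha\dd s$. By the time-change theorem of Rosi\'nski and Woyczy\'nski \cite{RW} for symmetric stable integrals, $Z'_u:=\int_0^{\gamma_u}\sigma(X_{s-})\dd Z_s$ has the law of $Z$. The process $Y_u:=X_{\gamma_u}$ solves \eqref{sde} with noise $Z'$ and drift $b\sigma^{-\alpha}$, so its law is determined by Theorem \ref{thm:osgood}. Finally, $X$ is recovered from $Y$ through $\gamma_u=\int_0^u\sigma(Y_v)^{-\alpha}\dd v$.
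\end{proof}

\subsection{Classification of isolated zeros and sharpness}
When $F$ is countable, the correspondence between branching points and sticky points holds with no condition on the modulus.

\begin{theorem}\label{thm:isolated}
Assume that $Z$ is symmetric, and that $b$ is bounded and continuous with at most countably many zeros.
\begin{itemize}
\item[i)] A point is a branching point of \eqref{sde} if and only if it is sticky for \eqref{dualsde}. All such points belong to $F$.
\item[ii)] Let $x\in F$ and assume that $b$ is monotone on $[x-\delta,x]$ and on $[x,x+\delta]$ for some $\delta>0$. Then $x$ is a branching point if and only if
\begin{equation}\label{feller}
yb(x+y)>0\ \text{ for }0<|y|\leq\delta\qquad\text{and}\qquad\int_{-\delta}^{\delta}\frac{\dd y}{|y|^\alpha|b(x+y)|}<\infty .
\end{equation}
\end{itemize}
\end{theorem}

\begin{proof}
i) Choose $I_N\uparrow\R$ with endpoints outside $F$. The drift $b\circ\pi_{I_N}$ has countably many zeros, and they carry no nonzero atomless measure. By Theorem \ref{thm:defect}-i) and Remark \ref{rem:loc}, uniqueness holds from almost every point. We conclude by Theorem \ref{thm:dual}-ii) and Lemma \ref{lem:sticky}.

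ii) We may take $x=0$. Suppose that $0$ is a branching point, hence an atom of $\hr\in\{\hr^+,\hr^-\}$. By Lemma \ref{lem:sticky} and monotonicity, $b$ is positive and nondecreasing on $(0,\delta]$. Lemma \ref{lem:hardy}, with $m=\one_{(0,\delta]}b\hr$ and $\omega(r)=b(r\wedge\delta)$, shows that the integral over $(0,\delta]$ is finite. The left side is treated in the same way.

For the converse we use the idea of the example in \cite{TTW}, namely that the drift outruns the noise. Assume \eqref{feller}. Then $1/b$ is integrable at $0+$, so that $h'=b(h)/2$ has a strictly increasing solution near $0$ with $h(0)=0$. A change of variable gives $\int_{0+}h(t)^{-\alpha}\dd t<\infty$. Recall the standard bound $\PP(\sup_{s\leq t}|Z_s|>a)\leq Cta^{-\alpha}$. The Borel-Cantelli lemma, with $t=2^{-n}$ and $a=h(2^{-n-1})$, shows that almost surely $|Z_t|\leq h(t)$ for all small $t$. For such times $Y:=2h+Z$ satisfies $h\leq Y\leq3h\leq\delta$ and $(Y-Z)'=b(h)\leq b(Y)$. Thus $Y$ is a subsolution, and $X^+_t(0)>0$ for all small $t>0$. Symmetrically, $X^-_t(0)<0$ for all small $t>0$.
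\end{proof}

\begin{corollary}\label{cor:sharp}
Assume that $Z$ is symmetric. Let $\omega$ be continuous, concave and nondecreasing on $[0,\infty)$, vanishing only at $0$. Uniqueness holds from every point, for every bounded $b$ such that $|b(x)-b(y)|\leq\omega(|x-y|)$ for all $x,y$, if and only if \eqref{osgood} holds.
\end{corollary}

\begin{proof}
Sufficiency follows from Theorem \ref{thm:osgood}. If \eqref{osgood} fails, then $b(y):=\frac12\sgn(y)\omega(|y|\wedge1)$ has modulus $\omega$ and satisfies \eqref{feller} at $0$.
\end{proof}

\begin{example}
If $b$ vanishes only at $0$ and $b(y)=K\sgn(y)|y|^{1-\alpha}(\log1/|y|)^\gamma$ near $0$, with $K>0$, then uniqueness holds from $0$ if and only if $\gamma\leq1$.
\end{example}

\subsection{A critical drift without uniqueness for asymmetric noise}
We now show that symmetry cannot be dropped.

\begin{theorem}\label{thm:asym}
Assume $c_->c_+\geq0$. There is a Cantor set $F\subset(0,1)$ such that, for all large $K$, every point of $[-1/2,0]$ is a branching point for the $(1-\alpha)$-H\"older drift
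\[
b(y):=K\big(\dist(y,F)\wedge1\big)^{1-\alpha}.
\]
\end{theorem}

The set $F$ will have dimension slightly below $\alpha$. We shall see that $X^+$ crosses it in a time of order at most $1/K$, whereas $X^-$ is held back for a time that does not tend to $0$ with $1/K$.

Given an integer $N\geq2$ and $\tau\in(0,1/(2N)]$, set for $1\leq i\leq N$
\[
J_i:=\Big[\frac{i-1}{N},\frac iN\Big],\qquad S_i(y):=\frac{i-1/2}{N}+\tau\Big(y-\frac12\Big).
\]
Let $F_0:=[0,1]$, $F_{n+1}:=\bigcup_iS_i(F_n)$ and $F:=\bigcap_nF_n$. The set $F_n$ consists of $N^n$ disjoint intervals of length $\tau^n$, each of which meets $F$.

\begin{lemma}\label{lem:cantor}
Assume $c_->c_+$. One can choose $N$ and $\tau$ with $N\tau^\alpha<1$, and a constant $A$, so that each $F_n$ carries a bounded probability density $m_n$ with $D^*m_n\leq A$ on $\R$.
\end{lemma}

\begin{proof}
Set $C_0:=(c_++c_-)/\kappa$, so that $|D^*g|\leq C_0\|g\|_\infty$ for any $g$ supported in $[0,1]$. Let $h:=D^*\one_{[0,1]}$. On $[0,1]$ one has $h(x)=(c_+(1-x)^\kappa-c_-x^\kappa)/\kappa$. Since $c_->c_+$, we can write $\int_0^1h\,\dd x=-3\gamma$ with $\gamma>0$. Set
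\[
f:=\Big(1-\frac{h+3\gamma}{A}\Big)\one_{[0,1]},
\]
and fix $A\geq C_0+2\gamma$ so large that $0\leq f\leq2$ and $|D^*f-h|\leq\gamma$ on $\R$. Then $f$ is a probability density, and $Af+D^*f\leq A-2\gamma$ on $[0,1]$. With $\theta:=1+\gamma/(2A)$, we get
\begin{equation}\label{margin}
\theta Af+D^*f\leq A-\gamma\ \text{ on }[0,1],\qquad D^*f\leq A-\gamma\ \text{ on }\R .
\end{equation}
Take $\tau:=(\theta N)^{-1/\alpha}$. Then $N\tau^\alpha=1/\theta<1$, and $\tau\leq1/(2N)$ for large $N$. Let $p_i:=\int_{J_i}f\,\dd x\leq2/N$. Define $m_0:=\one_{[0,1]}$ and $m_{n+1}:=\sum_im_{n,i}$, where $m_{n,i}$ is $p_i$ times the image of $m_n$ under $S_i$.

We have $D^*m_0\leq C_0\leq A$. Assume that $D^*m_n\leq A$ and fix $x\in\R$. The constants below do not depend on $n$, $N$ or $x$.
\begin{itemize}
\item If $\dist(x,J_i)\geq1/N$, then $|D^*(m_{n,i}-f\one_{J_i})(x)|\leq CN^{-2}\dist(x,J_i)^{-1-\alpha}$, because both measures have mass $p_i$ and are carried by $J_i$. The sum of these errors is at most $CN^{-\kappa}$.
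\item There are at most three other indices, and for each of them $|D^*(f\one_{J_i})(x)|\leq CN^{-\kappa}$. If $x$ is not interior to $J_i$, it is at distance at least $1/(4N)$ from $S_i([0,1])$, and $|D^*m_{n,i}(x)|\leq CN^{-\kappa}$ as well.
\item If $x$ is interior to $J_i$, then $D^*m_{n,i}(x)=p_i\tau^{-\alpha}D^*m_n(S_i^{-1}(x))\leq\theta ANp_i$. Moreover $|Np_i-f(x)|\leq CN^{-\kappa}$, since $f$ is $\kappa$-H\"older on $[0,1]$.
\end{itemize}
Together with \eqref{margin}, these bounds give $D^*m_{n+1}(x)\leq A-\gamma+CN^{-\kappa}$ in all cases. The induction closes as soon as $CN^{-\kappa}\leq\gamma$.
\end{proof}

We fix these $N$, $\tau$ and $A$, and choose $s\in(0,\alpha)$ with $N\tau^{\alpha-s}<1$. Set $d(y):=\dist(y,F)\wedge1$. Let $\chi:\R\to[0,1]$ be continuous, equal to $1$ on $[-1,2]$ and supported in $[-2,3]$.

\begin{lemma}\label{lem:weight}
There is a constant $C_1$ such that, for all $\varepsilon\in(0,1)$, the function $\varphi_\varepsilon:=\chi\,(d\vee\varepsilon)^{-\kappa-s}$ satisfies
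\[
\int\varphi_\varepsilon\,\dd y\leq C_1\qquad\text{and}\qquad|D^*\varphi_\varepsilon|\leq C_1(d\vee\varepsilon)^{-s}\ \text{ on }[-1,2].
\]
\end{lemma}

\begin{proof}
Let $J$ be an interval with $\tau^{n+1}<|J|\leq\tau^n$. At most five intervals of $F_n$ lie within distance $\tau^n$ of $J$. For $q\geq n$, the set $\{y\in J:d(y)<\tau^q\}$ therefore has measure at most $15N^{q-n}\tau^q$. Hence
\[
\int_Jd^{-\kappa-s}\dd y\leq\tau^{n(\alpha-s)}+C\sum_{q\geq n}N^{q-n}\tau^{q(\alpha-s)}\leq C|J|^{\alpha-s}.
\]
By splitting, this extends to intervals of length at most $16$, and the first bound follows.

Let $x\in[-1,2]$ and $\delta:=d(x)\vee\varepsilon$. We estimate $\int|y-x|^{-\alpha}\varphi_\varepsilon(y)\dd y$. On $B(x,\delta/2)$ one has $d\vee\varepsilon\geq\delta/2$, so this interval contributes at most $C\delta^{-s}$. For $i\geq0$, the set $\{2^{i-1}\delta<|y-x|\leq2^i\delta\}$ contributes at most $C(2^i\delta)^{-\alpha}(2^i\delta)^{\alpha-s}$, and nothing if $2^{i-1}\delta\geq4$. The sum over $i$ is at most $C\delta^{-s}$.
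\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:asym}]
Fix $t>0$ so small that $At\leq1/4$ and that the event $\Omega_t:=\{\sup_{u\leq t}|Z_u|\leq1/4\}$ has probability at least $3/4$. Let $K\geq C_1+4C_1/t$, $b=Kd^\kappa$ and $x\in[-1/2,0]$.

\smallskip
\emph{The smallest solution.} The drifts $b_n:=K(d^\kappa-(2\tau^n)^\kappa)_+$ are Lipschitz and converge to $b$ from below. Let $\varphi$ be the convolution of $m_n$ with the uniform law on $[-\tau^n,\tau^n]$. It is a continuous probability density supported in $\{d\leq2\tau^n\}$, hence in $(0,1)$ for large $n$. We have $b_n\varphi=0$, and $D^*\varphi\leq A$ by Lemma \ref{lem:cantor}. Its primitive $\Phi$ vanishes at $x$ and equals $1$ on $[1,\infty)$, so \eqref{mart} gives $\PP(X^{b_n}_t(x)>1)\leq At$. By Lemma \ref{lem:extremal},
\begin{equation}\label{slow}
\PP(X^-_t(x)>1)\leq1/4 .
\end{equation}

\emph{The largest solution.} The drifts $b_\varepsilon:=K(d\vee\varepsilon)^\kappa$ are Lipschitz and converge to $b$ from above. By Lemma \ref{lem:weight},
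\[
b_\varepsilon\varphi_\varepsilon+D^*\varphi_\varepsilon\geq(K-C_1)(d\vee\varepsilon)^{-s}\geq K-C_1\quad\text{on }[-1,2].
\]
Let $\zeta$ be the exit time of $X^{b_\varepsilon}(x)$ from $[-1,2]$. The primitive of $\varphi_\varepsilon$ takes values in $[0,C_1]$, so optional stopping in \eqref{mart} gives $(K-C_1)\EE[\zeta\wedge t]\leq C_1$. Thus $\PP(\zeta\geq t)\leq1/4$.

The process $X^{b_\varepsilon}(x)-Z$ is nondecreasing. On $\Omega_t$ the solution therefore stays above $-3/4$ up to time $t$. On $\Omega_t\cap\{\zeta<t\}$ it is then at least $2$ at time $\zeta$, and at least $3/2$ at time $t$. This event has probability at least $1/2$. Letting $\varepsilon\to0$, we obtain
\[
\PP(X^+_t(x)\geq3/2)\geq1/2 .
\]
Comparing with \eqref{slow}, we see that $x$ is a branching point.
\end{proof}

\begin{corollary}
Let $Z$ be a nonzero strictly stable process with index $\alpha\in(0,1)$. Uniqueness holds for \eqref{sde}, from every point and for every bounded $(1-\alpha)$-H\"older drift, if and only if $Z$ is symmetric.
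\end{corollary}

\begin{proof}
Apply Theorem \ref{thm:osgood} if $c_+=c_-$, and Theorem \ref{thm:asym} if $c_->c_+$. The case $c_+>c_-$ follows by considering $-X$.
\end{proof}

We end with a question that is not answered here. For asymmetric noise, the drift of Theorem \ref{thm:asym} has a large H\"older seminorm. We do not know, as a function of $\alpha$, $c_+$ and $c_-$, the infimum of the seminorms for which uniqueness can fail.

\end{document}
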